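\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{^{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Commability of one-ended hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two groups are commable if they are joined by a finite chain of continuous proper cocompact homomorphisms between locally compact groups. Commable finitely generated groups are quasi-isometric. We show that the converse fails for one-ended hyperbolic groups, because of the surfaces in their JSJ decompositions.

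Let $\G$ be a one-ended hyperbolic graph of free groups with cyclic edge groups, other than a closed surface group. If its JSJ decomposition has a surface vertex, its quasi-isometry class contains infinitely many commability classes. If not, the finitely generated groups quasi-isometric to $\G$ were known to form a single class. Our result also applies to many groups whose rigid vertex groups are not free.

We classify simple surface amalgams up to commability. When the genera of the surfaces are distinct, commability reduces to commensurability. All other amalgams with a given number of surfaces are commable with each other.
\end{abstract}

\section*{Introduction}

\subsection*{From commensurability to commability}

The oldest source of quasi-isometries is the \v Svarc--Milnor lemma. It says that a finitely generated group is quasi-isometric to its finite index subgroups, and that two uniform lattices in a connected Lie group are quasi-isometric, whether or not they are commensurable.

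Cornulier \cite{Cor15,Cor18} introduced the relation obtained by applying this lemma repeatedly. A homomorphism between locally compact groups is \emph{copci} if it is continuous and proper, with cocompact image. Two groups $L,L'$ are \emph{commable} if there are locally compact groups $L=L_0,L_1,\dots,L_n=L'$, with a copci homomorphism in one direction or the other between any two consecutive terms. He asked whether quasi-isometric compactly generated groups must be commable.

The answer is positive for groups quasi-isometric to a symmetric space of non-compact type \cite{Cor18}, and for groups quasi-isometric to a regular tree, by a theorem of Carette \cite{Car}. Carette and Tessera gave the first counterexamples: free products $\G_1*\Z$ and $\G_2*\Z$, for suitable uniform lattices $\G_i$ in $\mathrm{PSL}_2(\mathbb C)$ (see \cite{Cor18}). The problem, as formulated in the introduction of \cite{Car}, is then to decide for which classes of groups the answer is positive.

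For hyperbolic groups, Shepherd and Woodhouse \cite{ShW} list three situations in which quasi-isometric groups are known not to be virtually isomorphic: lattices of rank one, groups with infinitely many ends, and one-ended groups whose JSJ decomposition contains a surface. The results just quoted show that commability accounts for the first situation and not for the second. This paper is about the third.

\subsection*{Simple surface amalgams}

We begin with the basic example. Let $k\ge3$, and let $a=(a_1,\dots,a_k)$ be a vector of positive odd integers. Take $k$ compact orientable surfaces, each with one boundary component, of Euler characteristics $-a_1,\dots,-a_k$, and identify their boundaries. The fundamental group $\G(a)$ of this \emph{simple surface amalgam} is one-ended and hyperbolic.

For fixed $k$, all these groups are quasi-isometric \cite{Mal}. Two of them are commensurable exactly when their vectors are proportional up to a permutation \cite{Sta,DST}, and Stark and Woodhouse \cite{StW} proved that otherwise they do not act geometrically on a common space. This excludes the short chains $\G(a)\to L\leftarrow\G(a')$. It turns out that longer chains sometimes exist.

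\begin{thmintro}[Theorem \ref{thm_simple}]\label{intro1}
Fix $k\ge3$. The groups $\G(a)$ and $\G(a')$ are commable if and only if $a'$ is proportional to a permutation of $a$, or each of $a,a'$ has two equal entries.

If the entries of $a$ are distinct, every locally compact group commable with $\G(a)$ has a compact open normal subgroup with quotient commensurable with $\G(a)$.
\end{thmintro}

Thus $\G(1,3,5)$ and $\G(1,3,7)$ are quasi-isometric but not commable. On the other hand, $\G(1,1,1)$ and $\G(1,1,3)$ are commable, although they have no common model geometry.

The condition that the $a_i$'s be distinct appears in work of Margolis, Shepherd, Stark and Woodhouse \cite{MSSW}, where it characterizes the groups $\G(a)$ having no non-trivial lattice embedding. That property does not by itself control chains, since it may be lost in a finite index subgroup, as the same paper shows.

\subsection*{Groups with a surface vertex}

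Now let $\G$ be any torsion-free one-ended hyperbolic group which is not a closed surface group. Its canonical JSJ tree has vertices of three types: cyclic, surface, and rigid (see Subsection \ref{sec_jsj}). We call a rigid vertex \emph{pattern rigid} if, in a suitable model of its stabilizer, all quasi-isometries respecting the incident edges are close to isometries (Definition \ref{dfn_pr}). This is automatic when the stabilizer is free, or is the fundamental group of a closed hyperbolic manifold of dimension at least~$3$.

\begin{thmintro}[Theorem \ref{thm_main}]\label{intro2}
Suppose that some cyclic vertex of the JSJ tree of $\G$ is adjacent to two surface vertices, or to a surface vertex and a pattern rigid vertex. Then there are infinitely many pairwise non-commable torsion-free hyperbolic groups quasi-isometric to $\G$.
\end{thmintro}

In the first case nothing is assumed about the rigid vertices. When all rigid vertex groups are free, one of the two cases occurs as soon as there is a surface vertex. Together with the rigidity theorem of \cite{ShW}, this solves the problem for graphs of free groups.

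\begin{thmintro}[Corollary \ref{cor_free}]\label{intro3}
Suppose that $\G$ is the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. The finitely generated groups quasi-isometric to $\G$ form one commability class if the JSJ tree has no surface vertex, and infinitely many otherwise.
\end{thmintro}

We do not know whether pattern rigidity may be dropped from Theorem \ref{intro2}, and we prove nothing new about groups without surface vertices.

\subsection*{Two invariants}

The groups in a chain need not be unimodular, so covolumes and Euler characteristics cannot simply be carried from one end to the other. However, they all act on the same boundary, hence on the same JSJ tree. The stabilizer of a surface vertex $v$ acts on its limit set through a discrete virtually free group, so each term of the chain gives $v$ an \emph{area} $\alpha(v)$, the absolute value of the Euler characteristic of that group. These areas vary along the chain, and we extract two invariants from them.

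For the first one, we give positive weights $y(v)$ to the surface vertices, with total weight at most $1$ around each cyclic vertex, and we maximize $\sum\alpha(v)\log y(v)$. If the maximizer takes distinct values around each cyclic vertex, it prevents the group from having many symmetries. The next group in the chain is then unimodular on the relevant part of the tree, and an averaging argument shows that it has the same maximizer. The argument may therefore be repeated.

For the second one, we use a pattern rigid vertex to measure the boundary of an adjacent surface, and we divide this length by the area.

\subsection*{Contents of the paper}

Section \ref{sec_prel} describes the action of a chain on the JSJ tree. The two invariants are constructed in Sections \ref{sec_weight} and \ref{sec_density}. In Section \ref{sec_change} we modify the surfaces without leaving the quasi-isometry class, and we prove Theorems \ref{intro2} and \ref{intro3}. Section \ref{sec_simple} constructs chains between simple surface amalgams and proves Theorem \ref{intro1}.

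\subsection*{What is new}

We know of no earlier pair of quasi-isometric one-ended hyperbolic groups shown not to be commable. The two invariants, and the chains of Proposition \ref{prop_move}, also seem to be new. Several ingredients are not.

$\bullet$ The cyclic order at surface vertices is used to study model geometries in \cite{StW}.

$\bullet$ The optimization problem of Section \ref{sec_weight} is of the type studied by Eisenberg and Gale \cite{EG}.

$\bullet$ Measuring edge groups in a rigid model is the idea behind the stretch factors of Cashen and Martin \cite{CMar}; densities of a related kind appear in \cite{ShW}.

$\bullet$ The quasi-isometric flexibility of surfaces (Lemma \ref{lem_flex}) is due to Behrstock and Neumann \cite{BN}, and to Cashen and Martin \cite{CMar} with control of the metric on boundary lines. We include a proof of the exact form that we need.

$\bullet$ Indexed amalgams are modelled on the edge-indexed graphs of \cite{BK,MSW}, which Carette \cite{Car} uses to construct chains between groups acting on trees.

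\section{Preliminaries}\label{sec_prel}

Throughout, $\G$ is a torsion-free one-ended hyperbolic group which is not the fundamental group of a closed surface. We write $Z$ for its boundary, and $Q$ for the group of homeomorphisms of $Z$ induced by self-quasi-isometries of $\G$.

\subsection{The JSJ tree}\label{sec_jsj}

The following statement collects results of Bowditch \cite[Theorems 0.1 and 5.28]{Bow}. For the last assertion, see \cite[Theorem 9.18]{GL}. We denote by $N(v)$ the set of neighbours of a vertex $v$, and by $\La(v)\subset Z$ the limit set of its stabilizer $\G_v$.

\begin{thm}\label{thm_jsj}
The group $\G$ acts on a tree $T$, with finite quotient, infinite cyclic edge stabilizers and quasiconvex vertex stabilizers, so that:
\begin{enumerate}
\item Each edge joins a \emph{cyclic} vertex to a \emph{surface} vertex or a \emph{rigid} vertex. A cyclic vertex $c$ has finite valence at least $2$, its stabilizer is maximal cyclic, and $c$ is determined by the pair $\La(c)$. The other vertex stabilizers are non-elementary.
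\item If $v$ is a surface vertex, $\G_v$ is the fundamental group of a compact hyperbolic surface with non-empty geodesic boundary, and $N(v)$ is equivariantly identified with the set of boundary lines of its universal cover. Thus $\La(v)$ has a cyclic order, defined up to reversal. Each $\La(c)$ with $c\in N(v)$ is a pair of consecutive points, and the union of these pairs is dense in $\La(v)$.
\item A homeomorphism between the boundaries of two such groups induces an isomorphism between their trees. It respects limit sets, types of vertices, and cyclic orders up to reversal.
\item $T$ is a JSJ tree over cyclic groups, and stabilizers of rigid vertices fix a point in every $\G$-tree with cyclic edge stabilizers.
\end{enumerate}
\end{thm}

Surface vertices are Bowditch's maximal hanging Fuchsian vertices; they include pairs of pants. We have subdivided those edges of his tree which join a surface vertex to a rigid vertex. By (3), the group $Q$ acts on $T$.

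\subsection{Chains}

\begin{dfn}[Marked group]
A \emph{marked group} is a finitely generated torsion-free group $\G'$ together with a quasi-isometry to $\G$.
\end{dfn}

The marking identifies $\partial\G'$ with $Z$, the group $\G'$ with a subgroup of $Q$, and its JSJ tree with $T$. Changing the marking conjugates $\G'$ in $Q$.

\begin{dfn}[Boundary group, chain]
A \emph{boundary group} is a subgroup $G\subset Q$ with a locally compact group topology, acting continuously on $Z$ and properly on the space of distinct triples of $Z$. We write $G\preceq H$ if $G$ is a closed cocompact subgroup of $H$, with the induced topology.

A \emph{chain} is a finite sequence of boundary groups in which consecutive terms are comparable for $\preceq$. A boundary group is \emph{admissible} if a chain joins it to a marked group (with the discrete topology).
\end{dfn}

\begin{lem}\label{lem_chain}
Let $\G_1$ be a marked group, and let $L$ be commable with $\G_1$. There is a chain from $\G_1$ to the quotient of $L$ by a compact normal subgroup. If $L=\G_2$ is a marked group, the chain ends with $q\G_2q^{-1}$ for some $q\in Q$.
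\end{lem}

\begin{proof}
Let $\G_1=L_0,\dots,L_n=L$ be as in the definition of commability. The groups $L_i$ are compactly generated, and the copci maps are quasi-isometries \cite{Cor18}. Starting from the marking, we get quasi-isometries $L_i\to\G$. They identify $\partial L_i$ with $Z$ and define homomorphisms $L_i\to Q$ commuting with the copci maps.

Each $L_i$ acts continuously, properly and cocompactly on a proper geodesic space \cite[Proposition 2.1]{CCMT}, which is hyperbolic. So its action on $Z$ is continuous, and is proper on triples because triples have coarse barycentres. In particular the kernel $R_i$ is compact, and $L_i/R_i$ is a boundary group. A copci map $L_i\to L_j$ induces an injective copci map $L_i/R_i\to L_j/R_j$, which is a homeomorphism onto a closed cocompact subgroup. If $L=\G_2$, then $R_n$ is trivial and we have equipped $\G_2$ with a second marking.
\end{proof}

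\subsection{Stabilizers and areas}

Let $G$ be a boundary group and $v$ a surface vertex. We denote by $K_v(G)$ the pointwise stabilizer of $\La(v)$. It is a normal subgroup of $G_v$, and we view
$$\Phi_v(G)=G_v/K_v(G)$$
as a group of homeomorphisms of $\La(v)$.

\begin{lem}\label{lem_stab}
Let $G$ be a boundary group, and $v$ a surface vertex.
\begin{enumerate}
\item All vertex stabilizers are open in $G$.
\item A compact subgroup of $G_v$ which fixes both points of $\La(c)$, for some $c\in N(v)$, is contained in $K_v(G)$.
\item $K_v(G)$ is compact and open.
\item Suppose $G\preceq H$. If $U\subset H$ is an open subgroup, then $G\backslash H/U$ is finite and $G\cap U$ is cocompact in $U$. In particular, $\Phi_v(G)$ has finite index in $\Phi_v(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many translates of the axis of an element of $\G$ meet a given ball, so the pairs $\La(c)$ form a discrete subset of the space of pairs of distinct points of $Z$. By continuity, the pointwise stabilizer of each $\La(c)$ is open. This proves (1), since an element fixing two neighbours of a vertex fixes that vertex.

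Let $U$ be as in (2). Cutting the cyclic order between the two points of $\La(c)$ gives a $U$-invariant linear order on $\La(v)$. If $c'\in N(v)$, the points of $\La(c')$ have open stabilizers, hence finite $U$-orbits. Because of the order, they are fixed by $U$. These points are dense in $\La(v)$, so (2) holds.

By properness on triples, the pointwise stabilizer of a set with at least three points is compact. This applies to $K_v(G)$. It also applies to the pointwise stabilizer of $\La(c)\cup\La(c')$ for distinct $c,c'\in N(v)$, which is open and is contained in $K_v(G)$ by (2). This proves (3).

For (4), the orbits of $U$ on the compact space $G\backslash H$ are open. So there are finitely many, and each is compact; one of them is $(G\cap U)\backslash U$. Taking $U=H_v$, we see that $\Phi_v(G)$ is cocompact in the discrete group $\Phi_v(H)$.
\end{proof}

By induction along a chain, an admissible group $G$ has finitely many orbits of vertices. Moreover $\Phi_v(G)$ is commensurable, as a group of homeomorphisms of $\La(v)$, with the free group $\G'_v=\Phi_v(\G')$ for some marked group $\G'$. In particular it has a rational Euler characteristic.

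\begin{dfn}[Area]
For $G$ admissible, the \emph{area} of $v$ is $\alpha_G(v)=-\chi(\Phi_v(G))>0$.
\end{dfn}

If $G\preceq H$, then $\alpha_G(v)=[\Phi_v(H):\Phi_v(G)]\,\alpha_H(v)$.

\section{Optimal weightings}\label{sec_weight}

In this section we fix $k\ge2$, and we assume that the set $J$ of cyclic vertices having exactly $k$ surface neighbours is non-empty. The edges joining $J$ to surface vertices form a $Q$-invariant forest. We fix a component $S$ of this forest, and we denote by $V$ its set of surface vertices. If $G$ is admissible, the stabilizer $G_S$ of $S$ contains $G_v$ for $v\in V$, so it is open. It has finitely many orbits in $V$.

\subsection{Definition}

\begin{dfn}[Weighting]
A \emph{weighting} is a function $y:V\to(0,\infty)$ such that
$$\sum_{v\in N(c)\cap V}y(v)\le1$$
for every cyclic vertex $c$ of $S$. It is \emph{separating} if it is injective on each of these sets $N(c)\cap V$.
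\end{dfn}

\begin{dfn}[Optimal]
For $G$ admissible and $y$ a $G_S$-invariant weighting, let
$$E_G(y)=\sum_{v\in V/G_S}\alpha_G(v)\log y(v).$$
A weighting is \emph{$G$-optimal} if it is $G_S$-invariant and maximizes $E_G$ among $G_S$-invariant weightings.
\end{dfn}

Since $E_G$ is a strictly concave function on a convex set, there is at most one $G$-optimal weighting.

\begin{lem}\label{lem_discrete}
If $G_S$ preserves a separating weighting, then $K_v(G)$ does not depend on $v\in V$. It is a compact open normal subgroup of $G_S$, and $G_S$ is unimodular.
\end{lem}

\begin{proof}
Let $v,w\in V$ be adjacent to a vertex $c$ of $S$. The compact group $K_v(G)\subset G_S$ fixes $\La(c)$ pointwise. It fixes $w$ because the weighting is separating, so $K_v(G)\subset K_w(G)$ by Lemma \ref{lem_stab}(2). The first assertion follows since $S$ is connected, and it implies the others.
\end{proof}

\subsection{Invariance}

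The goal of this subsection is the following result.

\begin{prop}\label{prop_opt}
Let $G\preceq H$ be admissible. A separating weighting is $G$-optimal if and only if it is $H$-optimal.
\end{prop}

Given a $G_S$-invariant weighting $y$, let $\bar y$ be the function whose value on an $H_S$-orbit $O\subset V$ is the mean
$$\frac{\sum_{v\in O/G_S}\alpha_G(v)\,y(v)}{\sum_{v\in O/G_S}\alpha_G(v)}.$$

\begin{lem}\label{lem_average}
Suppose that $G_S$ preserves some separating weighting. Then $\bar y$ is a weighting and $E_G(\bar y)\ge E_G(y)$, with equality only if $y=\bar y$.
\end{lem}

\begin{proof}
The inequality and its equality case follow from strict concavity of the logarithm. The point is to show that $\bar y$ is a weighting.

The group $G_S$ is unimodular by Lemma \ref{lem_discrete}, and it is closed and cocompact in $H_S$ by Lemma \ref{lem_stab}(4). It follows that $H_S$ is unimodular and that $G_S\backslash H_S$ carries an invariant probability measure $\nu$. Indeed, this compact space has a relatively invariant measure whose multiplier is the modular function of $H_S$ or its inverse \cite[\S2]{Bou}, and finiteness of the total mass forces the multiplier to be trivial. For suitable Haar measures $\mu_G$ and $\mu_H$ on $G_S$ and $H_S$, the image in $G_S\backslash H_S$ of a compact open subgroup $U$ has measure $\mu_H(U)/\mu_G(U\cap G_S)$.

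Let $v,w$ belong to an $H_S$-orbit $O$, and let $P(v,w)$ be the set of cosets $G_Sh$ such that $hw\in G_Sv$. It is a right translate of the image of $H_v$ in $G_S\backslash H_S$. As $K_v(H)$ is normal in $H_v$, that image is the disjoint union of $[\Phi_v(H):\Phi_v(G)]$ right translates of the image of $K_v(H)$. Therefore
$$\nu(P(v,w))=\alpha_G(v)\cdot\frac{\mu_H(K_v(H))}{\alpha_H(v)\,\mu_G(K_v(G))}.$$
The fraction does not depend on $v\in O$: the groups $K_v(H)$ are conjugate in the unimodular group $H_S$, the function $\alpha_H$ is $H$-invariant, and $K_v(G)$ is constant by Lemma \ref{lem_discrete}.

For fixed $w$, the sets $P(v,w)$ with $v\in O/G_S$ partition $G_S\backslash H_S$. We deduce that
$$\bar y(w)=\int_{G_S\backslash H_S}y(hw)\,d\nu(G_Sh).$$
Each function $w\mapsto y(hw)$ is a weighting, hence so is $\bar y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_opt}]
Let $x$ be separating. If it is $G$-optimal, Lemma \ref{lem_average} gives $x=\bar x$. So under either assumption $x$ is $H_S$-invariant, and $K=K_v(H)$ is independent of $v\in V$. The image of $G_S$ in the discrete group $H_S/K$ has finite index $d$, and the stabilizers of $v$ in these two discrete groups are $\Phi_v(G)$ and $\Phi_v(H)$. Counting cosets gives
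$$\sum_{v\in O/G_S}[\Phi_v(H):\Phi_v(G)]=d$$
for each $H_S$-orbit $O$. Hence $E_G=d\,E_H$ on $H_S$-invariant weightings.

It follows that $x$ is $H$-optimal if it is $G$-optimal. Conversely, if $x$ is $H$-optimal and $y$ is a $G_S$-invariant weighting, then
\[E_G(y)\le E_G(\bar y)=d\,E_H(\bar y)\le d\,E_H(x)=E_G(x).\qedhere\]
\end{proof}

\subsection{Coloured groups}

Here is a situation in which the optimal weighting can be computed.

\begin{dfn}[Type]\label{dfn_type}
Let $a=(a_1,\dots,a_k)$ be a vector of positive numbers. A marked group $\G'$ has \emph{type $a$} if there is a $\G'$-invariant colouring of the surface vertices by $\{1,\dots,k\}$ such that:
\begin{itemize}
\item the $k$ surface neighbours of any $c\in J$ have distinct colours;
\item if $v$ is adjacent to $J$ and has colour $i$, then $\alpha_{\G'}(v)$ is $a_i$ times the number of $\G'_v$-orbits in $N(v)\cap J$.
\end{itemize}
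\end{dfn}

\begin{lem}\label{lem_compute}
If $\G'$ has type $a$, the function equal to $p_i=a_i/(a_1+\dots+a_k)$ on vertices of colour $i$ is the $\G'$-optimal weighting.
\end{lem}

\begin{proof}
Each cyclic vertex $c$ of the graph $S/\G'_S$ has exactly $k$ incident edges, leading to vertices $v_1(c),\dots,v_k(c)$ of colours $1,\dots,k$. Sharing the area of each surface vertex equally between its edges, we get
$$E_{\G'}(y)=\sum_c\sum_{i=1}^k a_i\log y(v_i(c)).$$
If $y_1+\dots+y_k\le1$, then $\sum p_i\log(y_i/p_i)\le\sum(y_i-p_i)\le0$. So the given function maximizes every inner sum.
\end{proof}

\begin{cor}\label{cor_type}
Let $\G_1,\G_2$ be commable marked groups of types $a,a'$. If the entries of $a$ are distinct, then $a'$ is proportional to a permutation of $a$.
\end{cor}

\begin{proof}
The type does not depend on the marking, so by Lemma \ref{lem_chain} we may assume that a chain joins $\G_1$ to $\G_2$. The $\G_1$-optimal weighting is separating. By Proposition \ref{prop_opt} it is optimal for every term of the chain, so it equals the $\G_2$-optimal weighting. Now compare their values around a cyclic vertex of $S$.
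\end{proof}

\section{Densities}\label{sec_density}

The previous invariant is not available if no cyclic vertex has two surface neighbours. In this section we compare a surface with an adjacent rigid vertex instead.

\begin{dfn}[Pattern rigid]\label{dfn_pr}
A rigid vertex $r$ is \emph{pattern rigid} if $\G_r$ acts properly and cocompactly on a proper geodesic metric space $Y$ with the following property. Every self-quasi-isometry of $Y$ whose boundary map permutes the pairs $\La(c)$, $c\in N(r)$, is at bounded distance from an isometry.
\end{dfn}

\begin{example}\label{ex_pr}
A rigid vertex with free stabilizer is pattern rigid, by results of Cashen--Macura \cite{CMac} and Cashen \cite{Cas}; see \cite[Section 2]{ShW} for this formulation. By Schwartz \cite{Sch}, so is a rigid vertex whose stabilizer is the fundamental group of a closed hyperbolic manifold of dimension at least $3$.
\end{example}

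Fix a pattern rigid vertex $r$, a space $Y$ as in the definition, and a point $o\in Y$. Since $\G_r$ is quasiconvex, any $g\in Q_r$ acts on $\La(r)=\partial Y$ as the boundary map of a quasi-isometry, hence of an isometry $\hat g$. Let
$$\tau_r(g)=\lim_{n\to\infty}\frac1n\,d(o,\hat g^no).$$
Isometries acting trivially on $\partial Y$ form a normal subgroup with uniformly bounded displacement, so $\tau_r(g)$ only depends on the restriction of $g$ to $\La(r)$. The function $\tau_r$ is invariant under conjugation in $Q_r$, and $\tau_r(g^n)=|n|\tau_r(g)$. We may therefore define $\tau_{qr}(g)=\tau_r(q^{-1}gq)$ for $q\in Q$ and $g\in Q_{qr}$.

If $c$ is a cyclic vertex and $g\in Q_c$, choose $n\ge1$ such that $g^n$ fixes $N(c)$ pointwise, and let
$$\ell_c(g)=\frac1n\sum_{s\in N(c)\cap Qr}\tau_s(g^n).$$
This does not depend on $n$, and $\ell_{qc}(qgq^{-1})=\ell_c(g)$ for $q\in Q$.

\begin{lem}\label{lem_length}
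Let $G$ be a boundary group, $v$ a surface vertex, and $c\in N(v)$. For $g\in G_v\cap G_c$, the number $\ell_c(g)$ only depends on the image of $g$ in $\Phi_v(G)$.
\end{lem}

\begin{proof}
Let $g,h$ have the same image. After passing to powers, they fix $N(c)$ pointwise. We show that $\tau_s(g)=\tau_s(h)$ for $s\in N(c)\cap Qr$; conjugating in $Q$, we may assume $s=r$. We have $h^n=g^nu_n$, with $u_n$ in the compact group $K_v(G)\cap G_r$. This group moves a given triple of $\partial Y$ within a compact set of triples. So the points $\hat u_no$ stay in a bounded subset of $Y$, and $\tau_r(g)=\tau_r(h)$.
\end{proof}

Now let $G$ be admissible, and choose a torsion-free subgroup $A$ of finite index in $\Phi_v(G)$. Being commensurable with some $\G'_v$, it has finitely many orbits in $N(v)$, and each stabilizer $A_c$ is infinite cyclic. Let $g_c\in G_v$ be a lift of a generator of $A_c$.

\begin{dfn}[Density]
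The \emph{density} of $v$ is
$$\delta_G(v)=\frac1{-\chi(A)}\sum_{c\in N(v)/A}\ell_c(g_c).$$
\end{dfn}

It does not depend on $A$. Indeed, if $A'\subset A$ has index $d$, each $A$-orbit splits into $A'$-orbits of vertices $c'$ with $\sum[A_{c'}:A'_{c'}]=d$. So the sum and the Euler characteristic are both multiplied by $d$.

\begin{prop}\label{prop_density}
If $\G_1$ and $\G_2$ are commable marked groups, then $\max_v\delta_{\G_1}(v)=\max_v\delta_{\G_2}(v)$.
\end{prop}

\begin{proof}
If $G\preceq H$, the same group $A$ and the same lifts $g_c$ may be used for $G$ and for $H$, so $\delta_G=\delta_H$. Moreover $\delta_{qGq^{-1}}(qv)=\delta_G(v)$ for $q\in Q$. We conclude by Lemma \ref{lem_chain}.
\end{proof}

\section{Changing the surfaces}\label{sec_change}

We now construct marked groups for which the two invariants take infinitely many values.

\subsection{Quasi-isometries between surfaces}

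Let $\Sigma,\Sigma'$ be compact Riemannian surfaces with non-empty boundary and negative Euler characteristic. Orient their universal covers $X,X'$. We call the boundary components of $X$ \emph{lines}, and we denote their union by $X\bd$. Each line has its boundary orientation and its own arc length metric.

\begin{lem}\label{lem_flex}
Suppose that the lines of $X$ and $X'$ are labelled by a finite set. Assume that every label occurs in both, and that the labellings are invariant under finite index subgroups of $\pi_1(\Sigma)$ and $\pi_1(\Sigma')$. Then there exists $K$ with the following property.

Any orientation-preserving isometry from a line of $X$ to a line of $X'$ with the same label extends to a bijection $\phi:X\bd\to X'^{\partial}$ such that:
\begin{itemize}
\item $\phi$ maps each line to a line with the same label, by an orientation-preserving isometry;
\item $\phi$ is a $(K,K)$-quasi-isometry for the metrics of $X$ and $X'$.
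\end{itemize}
\end{lem}

\begin{proof}
\emph{Gaps.} Cut $\Sigma$ and $\Sigma'$ into hexagons along disjoint proper arcs. Then $X$ is tiled by hexagons whose sides are alternately contained in lines and lifts of these arcs, which we call \emph{seams}. The dual graph is a tree. The same holds for $X'$. Let $\lambda$ bound the lengths of the sides.

The set $X\bd$ is cyclically ordered. A \emph{gap} is an open interval $(p,q)$ for this order, with $p,q$ on different lines. Its \emph{width} is $d(p,q)$, and it is a \emph{seam gap} if $p,q$ are the ends of a seam. A \emph{subdivision} of $(p,q)$ is a sequence
$$p\le p_0<q_1\le p_1<\dots<q_n\le p_n<q_{n+1}\le q$$
such that the \emph{end segments} $[p,p_0]$, $[q_{n+1},q]$ and the \emph{inner segments} $[q_i,p_i]$ are contained in distinct lines. It defines $n+1$ new gaps $(p_i,q_{i+1})$.

Every seam gap contains entire lines with every label, and there are finitely many seams modulo label-preserving deck transformations. So there is $D$ such that, in both $X$ and $X'$, each seam gap $(p,q)$ has width at most $D$ and contains, for each label, a line with that label through a point $z$ with $d(p,z),d(z,q)\le D$.

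\emph{Subdividing two gaps.} Let $(p,q)$ and $(p',q')$ be gaps of width at most $D$ in $X$ and $X'$. The union of the hexagons meeting the ball of radius $D+2$ about $p$ is connected, and its complement in $X\bd$ is a finite union of seam gaps. This defines a subdivision of $(p,q)$ whose new gaps are seam gaps and whose end segments have length at least $1$. We subdivide $(p',q')$ in the same way.

We may \emph{open} a new gap by adding the hexagon behind its seam. This creates one more inner segment, and it lengthens each of the two adjacent segments by an amount between a fixed positive constant and $\lambda$. We perform three series of openings.
\begin{itemize}
\item We make sure that both subdivisions have at least two inner segments.
\item By opening first gaps, in one surface and then in the other, we bring the difference between the lengths of $[p,p_0]$ and $[p',p'_0]$ into $[-\lambda,0]$ or into $[0,\lambda]$, whichever we wish. We do the same at the other end.
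\item By opening gaps lying between two inner segments, we make the numbers of inner segments equal, say to $n$.
\end{itemize}

Finally, for $1\le i\le n$, we insert a point $z_i\in(p_i,q_{i+1})$ with the label of $[q'_i,p'_i]$, and a point $z'_i\in(p'_{i-1},q'_i)$ with the label of $[q_i,p_i]$. We choose them as in the definition of $D$, and we regard them as degenerate inner segments. The two subdivisions now have $2n$ inner segments, with the same sequence of labels, and all their new gaps have width at most $D$. We match their segments and their gaps in order.

The number of hexagons used is bounded independently of the given gaps. So there is a constant $C\ge\lambda$ such that all segments have length at most $C$ and lie within distance $C$ of $p$ or $p'$.

\emph{Construction of $\phi$.} Pick a point $o$ on the line where $\phi$ is given, and let $o'=\phi(o)$. The procedure above applies to $X\bd\setminus\{o\}$ and $X'^{\partial}\setminus\{o'\}$, viewed as gaps $(o,o)$ and $(o',o')$ whose two end segments lie on the same line. We apply it again to each pair of matched new gaps, and so on. The pairs of gaps thus obtained are the nodes of a rooted tree $\mathcal T$.

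On the line containing an inner segment, we define $\phi$ as the orientation-preserving isometry sending the initial point of that segment to the initial point of the matched segment. We maintain the following condition: \emph{for each node $(p,q)$, $(p',q')$, the points $\phi(p),\phi(q)$ are within distance $C$ of $p',q'$ along their lines}. For ends of inner segments this holds by the choice of $C$. The signed error at $p_0$ is the error at $p$ plus the difference between the lengths of $[p,p_0]$ and $[p',p'_0]$. We give this difference the sign opposite to the error at $p$, so the new error is at most $C$ in absolute value. We treat $q_{n+1}$ similarly.

A strictly decreasing sequence of seam gaps has empty intersection, so every point of $X\bd$ or $X'^{\partial}$ belongs to a segment of some subdivision. Each line other than the initial one therefore contains exactly one inner segment, and $\phi$ is a bijection.

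\emph{The map $\phi$ is a quasi-isometry.} For $z\in X\bd$, let $\theta(z)$ be the node closest to the root whose subdivision has a segment containing $z$. The map $\theta$ is onto, and
$$d(z,w)\le C\bigl(d_{\mathcal T}(\theta(z),\theta(w))+2\bigr).$$
Conversely, consider the path from $\theta(z)$ to $\theta(w)$. The gap $(p,q)$ of any of its nodes, except the one closest to the root, contains exactly one of $z,w$. As $X$ is planar, a geodesic from $z$ to $w$ meets a geodesic from $p$ to $q$, at a point within distance $D$ of both $p$ and $q$. Distinct nodes give distinct ordered pairs of lines through $p$ and $q$, and the number of lines meeting a ball of radius $D+1$ is bounded. So $d_{\mathcal T}(\theta(z),\theta(w))$ is at most a constant times $d(z,w)+1$.

Thus $\theta$ is a quasi-isometry, with constants independent of all choices, and so is its analogue $\theta'$ for $X'$. A quasi-inverse of $\theta'$ sends a node to the initial point $p'$ of its gap. Since $\phi(z)$ is within distance $3C$ of the point $p'$ associated to $\theta(z)$, the lemma follows.
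\end{proof}

\subsection{The construction}\label{sec_constr}

We realize $\G$ as the fundamental group of a graph of spaces $M$ modelled on $T/\G$. Let $M_0$ consist of one oriented circle for each cyclic vertex, one finite complex for each rigid vertex, and the annuli joining them; it may be disconnected. One obtains $M$ by attaching surfaces $\Sigma_j$ to $M_0$. A boundary component $\beta$ of $\Sigma_j$ is attached to a circle $C(\beta)$ by a covering with $m(\beta)$ sheets. If $\Sigma_j$ is orientable we orient it, and this covering has a sign. The number of pairs $(\beta,t)$, with $C(\beta)$ a given circle and $1\le t\le m(\beta)$, is the number of surface neighbours of the corresponding cyclic vertices of $T$.

Fix $k\ge1$. Choose $\kappa(\beta,t)\in\Z/k\Z$ for each pair, so that $\kappa$ is injective on the pairs of any circle having exactly $k$ of them. Take $2k$ copies $M_0^s$ of $M_0$, indexed by $s\in\Z/2k\Z$. A \emph{slot} is a triple $(\beta,t,s)$. It is located on the copy of $C(\beta)$ in $M_0^s$, and its \emph{colour} is $\kappa(\beta,t)+s$ mod $k$.

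For each $j$ and each colour $i$, let $\Sigma_{j,i}$ be a connected surface of negative Euler characteristic, with one boundary component for each slot $(\beta,t,s)$ of colour $i$ such that $\beta\subset\partial\Sigma_j$. We take it oriented if $\Sigma_j$ is, and non-orientable otherwise. We attach each boundary component by a homeomorphism to the circle carrying its slot, with the same sign as $\beta$ in the oriented case. Let $M'$ be a component of the resulting space, and let $\G'=\pi_1(M')$.

Each pair $(\beta,t)$ gives two slots of each colour. So $\Sigma_{j,i}$ has an even number of boundary components, and \emph{$-\chi(\Sigma_{j,i})$ may be any sufficiently large even integer}.

In the universal covers $\tilde M$ and $\tilde M'$, we call \emph{sheets} the copies of universal covers of surfaces, and \emph{blocks} the components of the preimage of $M_0$ or of its copies. Each of these spaces is a tree of blocks and sheets, glued along lines.

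\begin{prop}\label{prop_qi}
There is a quasi-isometry $F:\tilde M\to\tilde M'$ inducing an isomorphism between the trees of blocks and sheets, whose restriction to each block is a lift of one of the identifications $M_0\to M_0^s$.
\end{prop}

\begin{proof}
Choose length metrics such that circles have length $1$, the copies of $M_0$ are isometric, and the attaching maps of surfaces are local isometries. Label a line of an oriented sheet by $(\beta,\varepsilon)$. Here $\beta$ is the boundary component that it covers, or the first entry of its slot, and $\varepsilon=\pm1$ compares its boundary orientation with the orientation of the circle.

If $\Sigma_j$ is oriented, we give the sheets over $\Sigma_j$ and $\Sigma_{j,i}$ the lifted orientations, and the same labels occur in all of them. If not, we allow both orientations, and every $(\beta,\pm1)$ with $\beta\subset\partial\Sigma_j$ occurs in every such sheet. In both cases Lemma \ref{lem_flex} applies, with a single constant $K$.

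We define $F$ on blocks inductively, starting with a lift of an identification on one block. Suppose that $F$ is defined on a block $B$, and sends a line $L\subset B$ to $L'$. For each $\beta$ attached to the circle below $L$, there are $m(\beta)$ sheets in which $L$ has a label $(\beta,\pm1)$, and as many for $L'$. We match them, respecting the pair through which $B$ was reached if it is among them.

For a new pair of sheets, we choose allowed orientations giving $L$ and $L'$ the same label, and we extend $F|_L$ to a map $\phi$ by Lemma \ref{lem_flex}. Any other line $L_1$ of the sheet lies in a new block $B_1$. The isometry $\phi|_{L_1}$ maps $L_1$ to a line over a copy of the same circle, and it preserves the orientation coming from that circle. So there is a lift of an identification, defined on $B_1$, which differs from $\phi$ on $L_1$ by a translation of length at most $1$. We use it to define $F$ on $B_1$.

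We obtain a bijection between the unions of blocks, which are coarsely dense. It is an isometry on each block, and it is within distance $1$ of a $(K,K)$-quasi-isometry on the boundary of each sheet. By cocompactness, two points of blocks at bounded distance in $\tilde M$ are joined by a bounded number of bounded paths, each contained in a block or crossing a sheet. So $F$ is coarsely Lipschitz, and the same argument applies to its inverse.
\end{proof}

The group $\G'$ is torsion-free, so $F$ makes it a marked group. The sets $\La(c)$ and $\La(v)$, for $c$ cyclic and $v$ a surface vertex, are the limit sets of the lines and sheets of $\tilde M'$. In particular, if $v$ corresponds to a sheet over $\Sigma_{j,i}$, then $\alpha_{\G'}(v)=-\chi(\Sigma_{j,i})$, and $N(v)/\G'_v$ is the set of boundary components of $\Sigma_{j,i}$.

\subsection{Infinitely many commability classes}

\begin{thm}\label{thm_main}
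Suppose that some cyclic vertex of $T$ is adjacent to two surface vertices, or to a surface vertex and a pattern rigid vertex. Then there are infinitely many pairwise non-commable torsion-free hyperbolic groups quasi-isometric to $\G$.
\end{thm}

\begin{proof}
First suppose that some cyclic vertex has $k\ge2$ surface neighbours. We use the construction with this $k$. The number $b_j$ of boundary components of $\Sigma_{j,i}$ attached to circles carrying exactly $k$ slots is even, and does not depend on $i$. Given large integers $a_1,\dots,a_k$, we may therefore require $-\chi(\Sigma_{j,i})=a_ib_j$ whenever $b_j>0$. The $k$ slots of such a circle have distinct colours, so $\G'$ has type $(a_1,\dots,a_k)$. By Corollary \ref{cor_type}, the vectors $(n+1,\dots,n+k)$, for $n$ large, give pairwise non-commable groups.

Now suppose that a cyclic vertex $c_0$ is adjacent to a surface vertex $v_0$ and a pattern rigid vertex $r$. We use $r$ to define densities. Let $\G_n$ be the group constructed with $k=1$ and all Euler characteristics equal to $-2n$.

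Let $c$ be a cyclic vertex, and let $B\subset\tilde M$ be the block containing its line. On $B$, the map $F$ conjugates a generator $\gamma$ of $\G_c$ to a generator $\gamma'$ of $(\G_n)_c$. So $\gamma$ and $\gamma'$ agree on the limit set of $B$, which contains $\La(s)$ for every rigid $s\in N(c)$. It follows that $\ell_c(\gamma')=\ell_c(\gamma)$. These numbers belong to a finite set independent of $n$, and $\ell_{c_0}(\gamma)>0$ because non-trivial elements of $\G_r$ are loxodromic on $Y$.

The new surfaces are attached by homeomorphisms, and their numbers of boundary components do not depend on $n$. Hence
$$0<\delta_{\G_n}(v_0)\le\max_v\delta_{\G_n}(v)\le \frac{\mathrm{const}}{n}.$$
The maximum takes infinitely many values, and Proposition \ref{prop_density} concludes the proof.
\end{proof}

\begin{cor}\label{cor_free}
Suppose that $\G$ is the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. The finitely generated groups quasi-isometric to $\G$ form one commability class if $T$ has no surface vertex, and infinitely many otherwise.
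\end{cor}

\begin{proof}
Stabilizers of rigid vertices are free by Theorem \ref{thm_jsj}(4), so these vertices are pattern rigid (Example \ref{ex_pr}). If there is a surface vertex, any adjacent cyclic vertex has a second neighbour, and Theorem \ref{thm_main} applies.

Otherwise $\G$ is a one-ended hyperbolic group whose JSJ decomposition has free vertex groups and no quadratically hanging vertex. Shepherd and Woodhouse \cite[Theorem 1.3]{ShW} proved that every finitely generated group quasi-isometric to such a group is commensurable with it.
\end{proof}

\section{Simple surface amalgams}\label{sec_simple}

Proposition \ref{prop_opt} requires a separating weighting. We now show that this assumption cannot be removed: two surfaces of the same genus on a common circle may be exchanged by a compact group, and this makes it possible to change their genus.

\subsection{Indexed amalgams}

\begin{dfn}[Indexed amalgam]
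An \emph{indexed amalgam} is a connected space $W$ made of finitely many oriented circles and compact oriented surfaces of negative Euler characteristic. Each boundary component $\beta$ is attached to a circle by an orientation-preserving homeomorphism, and carries an integer $m(\beta)\ge1$, its \emph{index}.
\end{dfn}

An \emph{unfolding} $\pi:\tilde W\to W$ is a tree of sheets glued along lines. Sheets and lines are copies of the universal covers of the surfaces and circles, and $\pi$ restricts to the natural maps on them. We require that, for each line $L$ and each $\beta$ attached to $\pi(L)$, exactly $m(\beta)$ sheets contain $L$ as a lift of $\beta$.

One constructs $\tilde W$ inductively, starting from a line and attaching the required sheets. The same induction shows that any two unfoldings are isomorphic over $W$, by an isomorphism sending a given point to any given point with the same image. So the group $G(W)$ of homeomorphisms $g$ of $\tilde W$ with $\pi\circ g=\pi$ is transitive on the fibres of $\pi$. A triangulation of $W$ lifts to a locally finite triangulation of $\tilde W$, and $G(W)$ is a closed group of simplicial automorphisms. It is thus locally compact for the compact-open topology, and acts properly and cocompactly. If all indices are $1$, then $G(W)=\pi_1(W)$.

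\begin{dfn}[Fold]
A \emph{fold} $f:W\to W'$ maps each circle to a circle and each surface to a surface, by orientation-preserving finite coverings. For each circle $C$ of $W$ and each $\beta'$ attached to $f(C)$, we require that $m(\beta')$ be the sum of the indices of the boundary components attached to $C$ and mapped to $\beta'$.
\end{dfn}

\begin{lem}\label{lem_fold}
If there is a fold $f:W\to W'$, then $G(W)$ embeds as a closed cocompact subgroup of $G(W')$.
\end{lem}

\begin{proof}
The map $f\circ\pi:\tilde W\to W'$ is an unfolding. So $G(W')$ acts properly on $\tilde W$ and contains $G(W)$ as a closed subgroup. This subgroup acts cocompactly on $\tilde W$.
\end{proof}

We construct folds using the following classical fact \cite[Lemma 3.2]{Neu}.

\begin{lem}\label{lem_cover}
Let $\Sigma$ be a compact orientable surface of positive genus with one boundary component. If $d_1,\dots,d_n$ are positive integers with $d_1+\dots+d_n\equiv n$ mod $2$, then $\Sigma$ has a connected covering whose boundary components have degrees $d_1,\dots,d_n$.
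\end{lem}

The parity condition holds whenever all the $d_i$'s are odd. By composing with a homeomorphism supported in a collar, we may prescribe the restriction of the covering to each boundary component, among orientation-preserving coverings of the given degree.

\subsection{Changing a repeated surface}

Let $a_1,\dots,a_n$ be positive odd integers. We write $W(a_1^{(m_1)},\dots,a_n^{(m_n)})$ for the indexed amalgam with one circle and $n$ surfaces, where the $j$-th surface has Euler characteristic $-a_j$ and one boundary component, of index $m_j$. We write $W\sim W'$ if $G(W)$ and $G(W')$ are commable.

\begin{prop}\label{prop_move}\
\begin{enumerate}
\item If $t$ is odd, then $W(a_1^{(m_1)},\dots,a_n^{(m_n)})\sim W((ta_1)^{(m_1)},\dots,(ta_n)^{(m_n)})$.
\item $W(a^{(m_1)},a^{(m_2)},a_3^{(m_3)},\dots)\sim W(a^{(m_1+m_2)},a_3^{(m_3)},\dots)$.
\item If $m\ge2$ and $a\ge5$, then $W(a^{(m)},a_2^{(m_2)},\dots)\sim W((a+2)^{(m)},a_2^{(m_2)},\dots)$.
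\end{enumerate}
\end{prop}

\begin{proof}
For (1), coverings of degree $t$ with connected boundary define a fold. For (2), so does identifying the first two surfaces.

For (3), we construct an indexed amalgam $W$ which folds onto both sides. It has two circles $C_1,C_2$, and surfaces $S_1,\dots,S_n$.
\begin{itemize}
\item $S_1$ has Euler characteristic $-a(a+2)$ and three boundary components. One is attached to $C_1$, with index $m$. The other two are attached to $C_2$, with indices $1$ and $m-1$.
\item For $j\ge2$, $S_j$ has Euler characteristic $-(a-1)a_j$ and two boundary components. One is attached to each circle, with index $m_j$.
\end{itemize}
The degrees of the two folds are as follows.
$$
\begin{array}{c|cccc}
\text{target} & C_1 & C_2 & S_1 & S_j\ (j\ge2)\\ \hline
W(a^{(m)},\dots) & a-4 & 3 & (a-4)+3+3=a+2 & (a-4)+3=a-1\\
W((a+2)^{(m)},\dots) & a-2 & 1 & (a-2)+1+1=a & (a-2)+1=a-1
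\end{array}
$$
All boundary degrees are odd, so Lemma \ref{lem_cover} provides connected coverings with these degrees. Their total spaces have the same Euler characteristics and numbers of boundary components as the $S_j$'s, so we may identify them with the $S_j$'s. We adjust them near the boundary so that they agree with the maps on the circles. On each of $C_1$ and $C_2$, the indices of $S_1$ add up to $m$, and $S_j$ has index $m_j$ for $j\ge2$. So both maps are folds, and Lemma \ref{lem_fold} applies.
\end{proof}

\begin{rem}
If $m=2$ and $m_2=1$, the group $G(W)$ just used is not unimodular. Indeed, a sheet over $S_1$ and a sheet over $S_2$ have the same pointwise stabilizer if they meet above $C_2$. If they meet above $C_1$, the first pointwise stabilizer has index $2$ in the second.
\end{rem}

\subsection{The classification}

Recall that $\G(a)=G(W(a_1^{(1)},\dots,a_k^{(1)}))$, with $k\ge3$. Its JSJ tree is dual to the lines and sheets of the universal cover (see \cite{StW}). All cyclic vertices have valence $k$, so $k$ is a quasi-isometry invariant.

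\begin{thm}\label{thm_simple}
Fix $k\ge3$.
\begin{enumerate}
\item If the entries of $a$ are distinct, then $\G(a')$ is commable with $\G(a)$ if and only if $a'$ is proportional to a permutation of $a$. Moreover, every locally compact group commable with $\G(a)$ has a compact open normal subgroup with quotient commensurable with $\G(a)$.
\item The groups $\G(a)$ such that $a$ has two equal entries are all commable with each other.
\end{enumerate}
\end{thm}

\begin{proof}
If $a'$ is proportional to $a$, then $a'_1a=a_1a'$, and the groups are commable by Proposition \ref{prop_move}(1).

Suppose that the entries of $a$ are distinct, and apply Section \ref{sec_weight} to $\G=\G(a)$. The set $J$ contains all cyclic vertices, $S=T$, and $\G(a)$ has type $a$. If $\G(a')$ is commable with $\G(a)$, any quasi-isometry makes it a marked group of type $a'$. So $a'$ is proportional to a permutation of $a$ by Corollary \ref{cor_type}.

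By Proposition \ref{prop_opt}, every term $G$ of a chain starting at $\G(a)$ preserves a separating weighting. By Lemma \ref{lem_discrete}, the open subgroup $K_v(G)$ fixes all the sets $\La(w)$ pointwise, for $w$ a surface vertex. Their union is dense in $Z$, so this subgroup is trivial and $G$ is discrete. All inclusions in the chain therefore have finite index, and Lemma \ref{lem_chain} gives the rest of (1).

Now suppose that $a$ has two equal entries. By Proposition \ref{prop_move}(1), we may assume that all entries are at least $5$. By Proposition \ref{prop_move}(2), we replace the two equal entries by a single entry of index $2$. If another entry remains, we move the entry of index at least $2$ to its value by applying Proposition \ref{prop_move}(3) repeatedly, in either direction, and we merge the two. This process ends with a single entry of index $k$, which we move to $5$. So $\G(a)$ is commable with $G(W(5^{(k)}))$, a group which does not depend on $a$.
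\end{proof}

\end{document}
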